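# Continuum stepping-stone models have continuous paths, and coalescing Lévy processes come down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly, Evans, Fleischmann, Kurtz and Zhou proved that the continuum-sites stepping-stone process has continuous paths under a polynomial bound on collision probabilities. We remove this hypothesis entirely. They also studied the tree of coalescing Brownian motions on the circle and made two conjectures about the number of surviving particles. We settle both. For every Lévy process on the circle, either the particles never meet or they instantly coalesce to finitely many. In the second case we find their number up to universal constants, and the dimensions and capacities of the tree. For Brownian motion we find the exact Hausdorff measure of the tree. The Lévy results rest on a general density bound that needs neither compactness nor reversibility.

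## 1. Introduction

### 1.1 Setting

The general setting of [3] is the following.

**(S)** $Z$ and $\hat Z$ are Borel right processes on a Lusin space $E$, with semigroups $P_t,\hat P_t$ and $P_t1=1$. There is a diffuse Radon measure $m\ne0$ with $\int gP_tf\,dm=\int f\hat P_tg\,dm$ for all Borel $f,g\ge0$.

In particular $mP_t\le m$, with equality if $m$ is finite.

Let $Z_1,Z_2,\dots$ be independent copies of $Z$, called *free paths*. The coalescing system groups the indices into blocks. Each block follows the free path of its least element, its *representative*, and blocks merge when they occupy the same site. Write $\zeta_i(t)$ for the position of the block of $i$, and $P_t^{(n)}$ for the semigroup of $(\zeta_1,\dots,\zeta_n)$. If the starting points enumerate a countable set $A$, put $W^A(t)=\{\zeta_i(t)\}_i$.

Let $K=\{0,1\}^{\mathbb N}$. The stepping-stone process $X$ of Evans [5] is a càdlàg Markov process whose states are $m$-equivalence classes of probability kernels from $E$ to $K$. The topology is the weak\* topology induced by $L^1(m,C(K))$. The process is defined by a moment duality [3, Theorem 4.1], of which we need one case. If $C\subset K$ is clopen and $Y_t(x)=X_t(x)(C)$, then for $g\in L^1(m^{\otimes n})$,

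$$
\mathbb E\int g(\mathbf x)\prod_{i=1}^nY_t(x_i)\,m^{\otimes n}(d\mathbf x)=\int g\,P_t^{(n)}u_{Y_0}\,dm^{\otimes n},
\qquad u_y(\mathbf x)=\prod_{z\in\{x_1,\dots,x_n\}}y(z).\tag{1}
$$

When $m$ is a probability measure, start the particles independently with law $m$. Let $N(t)$ be the number of blocks at time $t$, and $\tau_{ij}$ the time at which $i$ and $j$ coalesce. When these times are finite, the *tree* $(\mathbb F,\rho)$ is the completion of $\mathbb N$ in the ultrametric $\rho(i,j)=\tau_{ij}$.

### 1.2 Previous results

**Continuity.** Evans [5] left open the question of when $X$ has continuous paths. The best answer I know is [3, Theorem 7.2]. It assumes that for some $\varepsilon>0$ and all nonnegative $g\in L^1(m)\cap L^\infty(m)$,

$$
\iint g(x)g(y)\,\mathbb P^{x,y}(\tau_{12}\le t)\,m(dx)m(dy)=O(t^\varepsilon)\qquad(t\downarrow0).\tag{2}
$$

This can fail. Take disjoint circles with masses proportional to $n^{-2}$, run Brownian motion at speed $e^n$ on the $n$th, and resample the position from $m$ at rate one. For $g=1$ and $t=e^{-n}$, the left side of (2) is at least $cn^{-4}$.

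**The tree.** For standard Brownian motion on $\mathbb T=\mathbb R/2\pi\mathbb Z$, [3, Theorem 11.2] shows that $\mathbb F$ is compact, has Hausdorff and packing dimension $1/2$, and is capacity-equivalent to a Cantor set. That paper makes two conjectures:

- $N(t)<\infty$ for Lévy processes on $\mathbb T$ for which points are not essentially polar [3, §6].
- $\sqrt t\,N(t)\to2\sqrt\pi$ almost surely for Brownian motion [3, §9].

**Later work.** Evans, Morris and Sen [7] proved instantaneous local finiteness for stable processes of index $\alpha>1$, for Brownian motion on the Sierpiński gasket, and for processes on compact spaces satisfying suitable power-law estimates. They posed the problem of finding a general method for non-compact spaces. Coalescing stable processes were studied further in [11].

For Markov chains on discrete spaces, sharp bounds are due to Oliveira [12] in the reversible case and to Hermon, Li, Yao and Zhang [9] for symmetric rates. Arratia [2] proved negative correlation for coalescing random walks. For the Brownian flow on the line there are iterated-logarithm bounds on a cluster [4] and a central limit theorem for the number of clusters [8].

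### 1.3 New results

**Theorem 1.** *Under (S) alone, $X$ has almost surely continuous paths, from every initial state.*

**Theorem 2.** *Assume (S) and $m(E)=1$. If $\mathbb EN(t)<\infty$ for all $t>0$, then $\operatorname{Var}N(t)\le\mathbb EN(t)$, and $N(t)/\mathbb EN(t)\to1$ almost surely as $t\downarrow0$.*

For Brownian motion $\sqrt t\,\mathbb EN(t)\to2\sqrt\pi$ by [3, Corollary 9.3], so Theorem 2 gives the second conjecture. That special case should also be accessible from [2] by random walk approximation. Theorem 2 needs no approximation scheme.

**Theorem 3.** *Let $Z$ be a conservative Feller process on a locally compact separable metric space, with an invariant Radon measure $m$ and jointly measurable transition densities $p_s(x,y)$ with respect to $m$. Suppose that*

$$
\kappa(t):=\frac1t\sup_y\int_0^t\!\!\int p_s(x,y)^2\,m(dx)\,ds<\infty\qquad(t>0).\tag{3}
$$

*Then for every countable $A$, Borel $B$ and $t>0$,*

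$$
\mathbb E|W^A(t)\cap B|\le12\,\kappa(t)\,m(B).
$$

*Almost surely, $W^A(t)$ is locally finite for all $t>0$.*

For a symmetric heat kernel the inner integral in (3) is $p_{2s}(y,y)$. So an on-diagonal bound $p_s(y,y)\le Cs^{-\theta}$ for small $s$, with $\theta<1$, suffices. This provides a general method of the kind asked for in [7].

For a Lévy process define $\psi$ by $|\mathbb Ee^{ik(Z(s)-Z(0))}|^2=e^{-s\psi(k)}$. On $\mathbb R$, Plancherel's theorem shows that Theorem 3 applies whenever $\int(1+\psi(k))^{-1}dk<\infty$. On $\mathbb T$, with $m$ normalised Lebesgue measure, it applies whenever

$$
\sum_{k\in\mathbb Z}\frac1{1+\psi(k)}<\infty,\qquad\text{and then}\qquad
\kappa(t)=\sum_{k\in\mathbb Z}\frac{1-e^{-t\psi(k)}}{t\psi(k)}\asymp\sum_{k\in\mathbb Z}\frac1{1+t\psi(k)}.\tag{4}
$$

Terms with $\psi(k)=0$ are read as $1$.

As in [3], a *gauge* is a continuous nonincreasing $f:[0,\infty)\to[0,\infty]$, finite on $(0,\infty)$, with $f(0)=\infty$ and $f(\infty)=0$. The capacity $\operatorname{Cap}_f(\mathbb F)$ is the reciprocal of the infimum of $\iint f(\rho)\,d\nu\,d\nu$ over probability measures $\nu$ on $\mathbb F$.

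**Theorem 4.** *Let $Z$ be any Lévy process on $\mathbb T$. If the first series in (4) diverges, then almost surely no two particles ever meet. If it converges, the following hold.*

*(a) $\frac12\kappa(t)\le\mathbb EN(t)\le12\kappa(t)$ for all $t>0$, and $N(t)/\mathbb EN(t)\to1$ almost surely as $t\downarrow0$.*

*(b) From any initial state, almost surely the type distribution $\int X_t(x)\,m(dx)$ has finite support for all $t>0$.*

*(c) Almost surely $\mathbb F$ is compact, and*

$$
\dim_H\mathbb F=\liminf_{t\downarrow0}\frac{\log\kappa(t)}{\log(1/t)},\qquad
\dim_P\mathbb F=\limsup_{t\downarrow0}\frac{\log\kappa(t)}{\log(1/t)}.
$$

*(d) Almost surely there are $0<c_1\le c_2<\infty$ such that, for every gauge $f$,*

$$
c_1\Big(\int_0^\infty\frac{|df(t)|}{\kappa(t)}\Big)^{-1}\le\operatorname{Cap}_f(\mathbb F)\le c_2\Big(\int_0^\infty\frac{|df(t)|}{\kappa(t)}\Big)^{-1}.
$$

This proves the first conjecture, with non-polarity understood for the difference $Z_1-Z_2$. That reading is necessary, since a pure drift hits points but never coalesces. For an $\alpha$-stable process with $\alpha>1$, both dimensions equal $1/\alpha$. In general they can differ, as the example in §6 shows.

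Finally, we sharpen the tree theorem of [3] in its original setting. Let $\mu$ be the weak limit of $n^{-1}\sum_{i\le n}\delta_i$ on $\mathbb F$, which is shown to exist in §6.

**Theorem 5.** *Let $Z$ be standard Brownian motion on $\mathbb T$, and let $h(r)=\sqrt{r\log\log(1/r)}$ for small $r$. Almost surely the Hausdorff measure $\mathcal H^h$ on $\mathbb F$ equals $\pi\mu$. In particular $\mathcal H^h(\mathbb F)=\pi$.*

## 2. Last collisions are isolated

We use the following standard consequences of the strong Markov property; see [3, Remarks 6.3 and 8.1] and [7, §2].

- Exchanging two free paths after a stopping time at which they coincide preserves the joint law of the free paths.
- The law of a coalescing system does not depend on which free path a merged block follows.
- Any subfamily of a coalescing system, in any order, is a coalescing system. We call this *consistency*.

Assume (S) and fix $t>0$. Let $Z_1,\dots,Z_n$ be independent free paths whose initial laws are absolutely continuous with respect to $m$. Let $(\mathcal F_s)$ be their filtration. Each $Z_i(s)$ has a diffuse law, so at a fixed time the paths are almost surely at distinct sites.

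For $I=[a,b]\subset[0,t]$, let $\Gamma_I$ be the graph on $[n]=\{1,\dots,n\}$ in which $ij$ is an edge if $Z_i(s)=Z_j(s)$ for some $s\in I$. Write $|\Gamma_I|$ for its number of edges, and put

$$
\varepsilon(I)=\sum_{i<j}\mathbb P\big(ij\in\Gamma_I,\ |\Gamma_I|\ge2,\ Z_i\ne Z_j\text{ throughout }(b,t]\big).
$$

Let $\mathcal I_k$ be the division of $[0,t]$ into $k$ closed intervals of equal length.

**Lemma 6.** *$\sum_{I\in\mathcal I_k}\varepsilon(I)\to0$ as $k\to\infty$.*

*Proof.* Fix $i<j$ and let $L=\sup\{s\le t:Z_i(s)=Z_j(s)\}$, with $\sup\emptyset=0$. On the $ij$ event in $\varepsilon(I)$ we have $L\in I$, and $L$ lies in at most two intervals of $\mathcal I_k$. So the total contribution of $ij$ is at most twice the probability that some other pair meets within time $t/k$ of $L$.

It therefore suffices to show, for each pair $\{l,l'\}\ne\{i,j\}$, that almost surely $Z_l\ne Z_{l'}$ on a neighbourhood of $L$. We may assume $l\notin\{i,j\}$. Then $Z_l$ is independent of $(L,Z_{l'})$.

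Since $Z$ need not have left limits, we embed it in a cube. Let $U^\alpha$ be its resolvent. Let $\iota:E\to[0,1]^{\mathbb N}$ have coordinates $\alpha U^\alpha f$, where $\alpha\in\mathbb N$ and $f$ ranges over a countable separating family of continuous functions $E\to[0,1]$. The map $\iota$ is Borel, and it is injective because $\alpha U^\alpha f\to f$ pointwise. Each $e^{-\alpha s}U^\alpha f(Z(s))$ is a bounded right-continuous supermartingale, so $\iota(Z)$ is almost surely càdlàg.

A càdlàg process has at most countably many fixed discontinuities. Applying this with an initial law equivalent to $m$ shows that $P^m(\iota(Z)\text{ jumps at }s)=0$ for all but countably many $s>0$. This quantity is nonincreasing in $s$ because $mP_r\le m$. Hence it vanishes for every $s>0$.

Consequently, for fixed $s\ge0$ and $v,w\in[0,1]^{\mathbb N}$, almost surely $\iota(Z_l)$ is continuous at $s$ with a value different from $v$ and $w$. Condition on $(L,Z_{l'})$. Take $s=L$, and let $v,w$ be the value and the left limit of $\iota(Z_{l'})$ at $L$, with $w=v$ if $L=0$. It follows that $\iota(Z_l)\ne\iota(Z_{l'})$ near $L$. ∎

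Fix $I=[a,b]$ and a Borel function $u:E^n\to[0,1]$. For an $\mathcal F_b$-measurable map $\gamma:[n]\to[n]$, put

$$
\Phi(\gamma)=P^{(n)}_{t-b}u\big(Z_{\gamma(1)}(b),\dots,Z_{\gamma(n)}(b)\big).
$$

Given $\mathcal F_b$, let $\eta$ be the state at time $t-b$ of a coalescing system started from $(Z_1(b),\dots,Z_n(b))$. By consistency,

$$
\Phi(\gamma)=\mathbb E\big[u(\eta_{\gamma(1)},\dots,\eta_{\gamma(n)})\mid\mathcal F_b\big].\tag{5}
$$

**Lemma 7.** *If $\gamma(i)$ and $\gamma'(i)$ lie in the same component of $\Gamma_I$ for every $i$, then*

$$
\mathbb E\big[\,|\Phi(\gamma)-\Phi(\gamma')|\,;\ |\Gamma_I|\ge2\,\big]\le\varepsilon(I).
$$

*Proof.* If $\eta_i=\eta_j$ for every edge $ij$ of $\Gamma_I$, the integrands in (5) for $\gamma$ and $\gamma'$ agree. Hence

$$
|\Phi(\gamma)-\Phi(\gamma')|\le\sum_{ij\in\Gamma_I}\mathbb P(\eta_i\ne\eta_j\mid\mathcal F_b)
=\sum_{ij\in\Gamma_I}\mathbb P(Z_i\ne Z_j\text{ throughout }[b,t]\mid\mathcal F_b),
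$$

where the equality uses consistency. Integrate over the event $\{|\Gamma_I|\ge2\}\in\mathcal F_b$. ∎

## 3. Proof of Theorem 1

As in [3, §8], we expand a centred moment as an alternating sum. The new point is to sum fourth moments along a martingale, so that only last collisions contribute.

Fix a clopen $C\subset K$, a time $t>0$ and a probability density $g\in L^1(m)$. Put

$$
M_s=\int g\,P_{t-s}Y_s\,dm=\int(\hat P_{t-s}g)\,Y_s\,dm,\qquad0\le s\le t.
$$

Use §2 with $n=4$, initial laws $g\,dm$ and $u=u_{Y_0}$, taking the free paths independent of $X$.

Fix $I=[a,b]$ and $S\subset[4]$. Let the particles in $S$ coalesce among themselves starting at time $a$, while the others stay free. Let $\gamma^S(i)$ be the representative of $i$ at time $b$. We claim that

$$
\mathbb E\big[M_{t-a}^{|S|}M_{t-b}^{4-|S|}\big]
=\mathbb E\prod_{i\in\gamma^S([4])}Y_{t-b}(Z_i(b))=\mathbb E\,\Phi(\gamma^S).\tag{6}
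$$

To see this, note that $M_{t-r}$ is the integral of $Y_{t-r}$ against the law of $Z_i(r)$. Condition on $X_{t-b}$ and apply (1), over a time $b-a$, to $M_{t-a}^{|S|}$. This gives the first equality. On each event $\{\gamma^S=\gamma\}$, the law of $(Z_i(b))_{i\in\gamma([4])}$ is absolutely continuous with respect to the product measure. So (1) applies again, over a time $t-b$, and gives the second equality.

By (6),

$$
\mathbb E(M_{t-a}-M_{t-b})^4=\mathbb E\sum_{S\subset[4]}(-1)^{|S|}\big(\Phi(\gamma^S)-\Phi(\mathrm{id})\big).
$$

If $|\Gamma_I|\le1$, some vertex $i$ is isolated. Then $\gamma^S=\gamma^{S\triangle\{i\}}$ for all $S$, and the sum vanishes. In all cases $\gamma^S(i)$ lies in the component of $i$. Lemma 7 therefore gives

$$
\mathbb E(M_{t-a}-M_{t-b})^4\le16\,\varepsilon(I).\tag{7}
$$

The contraction semigroup $\hat P$ is strongly continuous on $L^1(m)$. Indeed, for bounded continuous integrable $f\ge0$ we have $\hat P_rf\to f$ pointwise as $r\downarrow0$, with constant integral. Scheffé's lemma gives $L^1$ convergence, and such functions span a dense subspace [3, §8]. Since $Y$ is bounded and weak\* càdlàg, $M$ is càdlàg, with

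$$
M_s-M_{s-}=\int(\hat P_{t-s}g)(Y_s-Y_{s-})\,dm.\tag{8}
$$

For any càdlàg function,

$$
\sup_{0<s\le t}|M_s-M_{s-}|^4\le\liminf_{k\to\infty}\sum_{[a,b]\in\mathcal I_k}(M_{t-a}-M_{t-b})^4.
$$

By (7), Lemma 6 and Fatou's lemma, $M$ is almost surely continuous.

This holds simultaneously for all rational $t$, all of the countably many clopen sets $C$, and all $g$ in a countable dense set of probability densities. For any $s>0$, let $t\downarrow s$ in (8) to get $Y_s=Y_{s-}$. Clopen sets determine measures on $K$, so $X_s=X_{s-}$. ∎

## 4. Proof of Theorem 2

Fix $t>0$ and let $W=\{\zeta_i(t):i\ge1\}$. We first prove a continuum form of Arratia's inequality [2, Lemma 1]. For disjoint Borel sets $B,B'$,

$$
\mathbb P\big(W\cap(B\cup B')=\emptyset\big)\le\mathbb P(W\cap B=\emptyset)\,\mathbb P(W\cap B'=\emptyset).\tag{9}
$$

Take $n=2r$. Colour $1,\dots,r$ red and the other indices blue. Put $f=\mathbf 1_{B^c}$, $g=\mathbf 1_{(B')^c}$ and $u(\mathbf x)=\prod_{i\le r}f(x_i)\prod_{i>r}g(x_i)$.

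For $s\in[0,t]$, consider the system in which only blocks of the same colour merge before time $s$, and all blocks may merge from time $s$ on. Let $H(s)$ be the expectation of $u$ at time $t$ in this system. Then $H(0)$ is at least the left side of (9), while $H(t)$ tends to the right side as $r\to\infty$. So it suffices to prove $H(0)\le H(t)$.

For $I=[a,b]$, let $\gamma^a,\gamma^b$ be the representative maps at time $b$ in the systems with $s=a$ and $s=b$. Then

$$
H(b)-H(a)=\mathbb E\big[\Phi(\gamma^b)-\Phi(\gamma^a)\big].
$$

The two systems agree up to time $a$. So Lemma 7 applies, and the event $\{|\Gamma_I|\ge2\}$ contributes at least $-\varepsilon(I)$.

On $\{|\Gamma_I|\le1\}$ we have $\gamma^a=\gamma^b$, except on the disjoint events

$$
A_{ij}=\{ij\text{ is the only edge of }\Gamma_I,\text{ and }i,j\text{ are representatives at time }a\},\qquad i\le r<j.
$$

On $A_{ij}$, the map $\gamma^a$ is obtained from $\gamma^b$ by replacing the value $j$ with $i$. By (5), this event contributes

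$$
\mathbb E\big[\Pi\,f(\eta_i)\,(g(\eta_j)-g(\eta_i));A_{ij}\big],
$$

where $\Pi\in\{0,1\}$ is the product of the factors belonging to the other representatives.

Exchange $Z_i$ and $Z_j$ after their first meeting in $I$. This preserves the law of the free paths, the history up to time $a$, and the event $A_{ij}$. It interchanges the roles of $\eta_i$ and $\eta_j$. The contribution of $A_{ij}$ thus equals

$$
\tfrac12\,\mathbb E\big[\Pi\,(f(\eta_i)-f(\eta_j))\,(g(\eta_j)-g(\eta_i));A_{ij}\big].
$$

The integrand is nonnegative, because $f(x)=0$ implies $g(x)=1$. Hence $H(a)\le H(b)+\varepsilon(I)$. Summing over $\mathcal I_k$ and using Lemma 6 proves (9).

Take refining finite Borel partitions of $E$ that separate points, and let $N_l$ count the cells of the $l$th partition that meet $W$. By (9), $N_l$ is a sum of indicators with nonpositive covariances, so $\operatorname{Var}N_l\le\mathbb EN_l$. Since $N_l\uparrow N(t)$, the variance bound follows.

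The starting points are distinct and the paths are right-continuous, so $N(t)\uparrow\infty$ as $t\downarrow0$. Almost surely no merger occurs at a given time, so $\mathbb EN(t)$ is continuous by dominated convergence. For large $k$, choose $t_k\downarrow0$ with $\mathbb EN(t_k)=k^2$. Chebyshev's inequality and the Borel–Cantelli lemma give $N(t_k)/k^2\to1$ almost surely. Monotonicity of $N$ completes the proof. ∎

## 5. Proof of Theorem 3

We absorb the particles into successively sparser clouds of independent traps. The multiscale scheme, and the idea of permitting only selected coalescences, come from Oliveira [12]; see also the marked particles of [7, §2.3]. Fresh Poisson traps remove the need for mixing, and an energy estimate removes the need for reversibility.

First note that for compact $C$,

$$
P^m(Z\text{ visits }C\text{ during }[0,t])<\infty.\tag{10}
$$

Indeed, take $f\in C_c(E)$ with $f\ge\mathbf 1_C$, and $\delta>0$ such that $P_sf\ge\frac12$ on $C$ for $s\le\delta$. The strong Markov property bounds $\delta/2$ times the left side of (10) by $P^m\big[\int_0^{t+\delta}f(Z(s))\,ds\big]=(t+\delta)m(f)$.

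For a càdlàg path $\omega$, define

$$
V_t(\omega)=P^m\big(Z(s)=\omega_s\text{ for some }s\le t\big).
$$

**Lemma 8.** *For Borel $f\ge0$,*

$$
\int\frac{f(\omega_t)}{V_t(\omega)}\,P^m(d\omega)\le2\kappa(t)\,m(f).
$$

*Proof.* Let $d$ be the metric on $E$. Partition $E$ into countably many relatively compact Borel cells of diameter less than $1/l$. Let $k_l(x,y)=1/m(C)$ if $x,y$ lie in the same cell $C$ and $m(C)>0$, and let $k_l(x,y)=0$ otherwise. Put

$$
L_l=\int_0^tk_l(\omega_s,Z(s))\,ds,\qquad
p_r^l(x,y)=\iint k_l(x,x')\,p_r(x',y')\,k_l(y,y')\,m(dx')m(dy').
$$

By invariance of $m$, for $P^m$-almost every $\omega$,

$$
P^m[L_l]=t,\qquad J_l(\omega):=P^m[L_l^2]=2\int_0^t\!\!\int_0^sp_r^l(\omega_{s-r},\omega_s)\,dr\,ds.
$$

Cauchy–Schwarz gives $t^2\le J_l(\omega)V^l(\omega)$, where

$$
V^l(\omega)=P^m\Big(\inf_{s\le t}d(\omega_s,Z(s))<1/l\Big).
$$

The set $\omega[0,t]$ is relatively compact, so (10) makes $V^l(\omega)$ finite for large $l$.

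A pair of independent copies of $Z$ is Feller, hence quasi-left-continuous. Apply this at the first times their distance falls below $1/l$. It shows that, almost surely, the two copies meet by time $t$ if the infimum of their distance over $[0,t]$ is zero. Thus $V^l(\omega)\downarrow V_t(\omega)$ for almost every $\omega$, and

$$
1/V_t(\omega)\le t^{-2}\liminf_lJ_l(\omega).\tag{11}
$$

By the Markov property and invariance,

$$
\int J_l(\omega)f(\omega_t)\,P^m(d\omega)
=2\int_0^tds\int m(dy)\,P_{t-s}f(y)\int_0^sdr\int m(dx)\,p_r(x,y)\,p_r^l(x,y).
$$

Jensen's inequality gives $\int_0^t\int p_r^l(x,y)^2\,m(dx)\,dr\le t\kappa(t)$ for every $y$. By Cauchy–Schwarz, the inner double integral is therefore at most $t\kappa(t)$. The whole expression is then at most $2t^2\kappa(t)m(f)$. Combine this with (11) and Fatou's lemma. ∎

For $\lambda>0$, define a sub-Markov kernel by $R_{t,\lambda}f(x)=P^x\big[e^{-\lambda V_t(Z)}f(Z(t))\big]$. Since $e^{-v}\le1/(ev)$, Lemma 8 gives

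$$
mR_{t,\lambda}\le\frac{2\kappa(t)}{e\lambda}\,m.\tag{12}
$$

**Lemma 9.** *For finite $A$ and Borel $f\ge0$,*

$$
\mathbb E\sum_{z\in W^A(t)}f(z)\le\lambda\,m(f)+\sum_{x\in A}R_{t,\lambda}f(x).
$$

*Proof.* Let $D$ be compact. Run independent free paths from the points of $A$, and from the finitely many points of an independent Poisson process of intensity $\lambda m|_D$. Call the latter paths *traps*.

We maintain a set of *carriers*, initially the paths started from $A$. An update occurs at a site when two carriers are there, or when a carrier from $A$ and a trap are there. We then replace all carriers at that site by a single path located there. We choose a trap if one is present, and one of the old carriers otherwise.

Each update strictly decreases the number of carriers plus the number of carriers from $A$, so there are finitely many updates. By the strong Markov property at the update times, the carriers' positions move as independent copies of $Z$ that merge on meeting. They therefore form a version of $W^A$.

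A carrier at time $t$ is either a trap, or a path from $A$ that has met no trap. The traps contribute at most $\lambda m(f)$ in expectation. A given path $\omega$ avoids all traps with probability $\exp\big(-\lambda P^{m|_D}(Z\text{ meets }\omega\text{ by time }t)\big)$. Now let $D\uparrow E$. ∎

*Proof of Theorem 3.* Let $A$ be finite and put $\nu_s(B)=\mathbb E|W^A(s)\cap B|$. Set

$$
t_j=2^{-j}t,\qquad\lambda_j=2^{j+3}\kappa(t)/e,\qquad R_j=R_{t_j,\lambda_j}.
$$

Since $s\kappa(s)$ is nondecreasing, $\kappa(t_j)\le2^j\kappa(t)$. So (12) gives $mR_j\le m/4$.

Fix $\delta>0$. Lemma 9 and the Markov property give $\nu_{\delta+t_{j-1}}\le\lambda_jm+\nu_{\delta+t_j}R_j$. Iterating,

$$
\nu_{\delta+t}\le\sum_{j=1}^J\lambda_j4^{1-j}\,m+\nu_{\delta+t_J}R_J\cdots R_1
\le\frac{32}e\,\kappa(t)\,m+\beta P_{t_J}R_J\cdots R_1,
$$

where $\beta=\sum_{x\in A}P_\delta(x,\cdot)$.

The measure $\beta$ is finite and absolutely continuous. So for any $\epsilon>0$ there is $M<\infty$ such that $\beta\le Mm+\beta'$ with $\beta'(E)\le\epsilon$. The last term above then gives a set $B$ mass at most $M4^{-J}m(B)+\epsilon$. Letting $J\to\infty$ and then $\epsilon\to0$ yields $\nu_{\delta+t}\le(32/e)\kappa(t)m$.

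Now replace $t$ by $t-\delta$, use $\kappa(t-\delta)\le t\kappa(t)/(t-\delta)$, and let $\delta\to0$. Since $32/e<12$, the bound holds for finite $A$. It extends to countable $A$ by monotone convergence.

Finally, let $0<s<T$ and let $C$ be compact. The expected number of blocks present at time $s$ whose paths visit $C$ during $[s,T]$ is at most $12\kappa(s)P^m(Z\text{ visits }C\text{ during }[0,T])$. This is finite by (10). Taking countably many $s,T,C$ gives local finiteness at all positive times. ∎

## 6. Proof of Theorem 4

**The dichotomy.** Let $q(t)=\mathbb P(\tau_{12}\le t)$. The difference $D=Z_1-Z_2$ is a stationary Lévy process with exponent $\psi$. Let $\chi_n\ge0$ be the Fejér kernel. By the strong Markov property at $\tau_{12}$,

$$
2t=\mathbb E\int_0^{2t}\chi_n(D(s))\,ds\ge q(t)\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\int_0^te^{-s\psi(k)}\,ds.
$$

Let $n\to\infty$. If the series in (4) diverges, then $q\equiv0$, so no particles meet.

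From now on assume that it converges. The same inequality gives $q\le2/\kappa$. Since $q(t)=\int V_t\,dP^m$, Lemma 8 and Jensen's inequality give a matching lower bound:

$$
\frac1{2\kappa(t)}\le q(t)\le\frac2{\kappa(t)}.\tag{13}
$$

The function $q$ is continuous with $q(0)=0$, because $\mathbb P(D(t)=0)=0$ for each $t$. The zeros of $\psi$ form a subgroup of $\mathbb Z$, which is trivial by (4). So $D$ is ergodic, and $q(1)>0$ implies $\tau_{12}<\infty$ almost surely.

**The tree and its measure.** By Theorem 3, applied conditionally on the starting points, $\mathbb EN(t)\le12\kappa(t)$. The closed balls $B(x,t)$ of radius $t$ partition $\mathbb F$, and their traces on $\mathbb N$ are the blocks at time $t$. There are $N(t)<\infty$ of them, so the complete space $\mathbb F$ is compact.

The partition at time $t$ is exchangeable and has finitely many blocks. By Kingman's theorem [1, §11], its blocks have positive asymptotic frequencies $F_1(t),\dots,F_{N(t)}(t)$ summing to one. This holds for all rational $t$ at once, and hence for all $t>0$, since blocks only merge.

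Locally constant functions are dense in $C(\mathbb F)$. So $n^{-1}\sum_{i\le n}\delta_i$ converges weakly to a probability measure $\mu$ that gives each ball the frequency of its block. Put

$$
S(t)=\sum_iF_i(t)^2=(\mu\otimes\mu)(\rho\le t).
$$

By exchangeability, $\mathbb ES(t)=q(t)$ and $\mathbb ES(t)^2=\mathbb P(\tau_{12}\le t,\ \tau_{34}\le t)$.

**Part (a).** Cauchy–Schwarz gives $N(t)\ge1/S(t)$. So $\mathbb EN(t)\ge1/q(t)\ge\kappa(t)/2$ by Jensen's inequality and (13). The upper bound was shown above, and the strong law is Theorem 2.

**Part (b).** Let $\bar X_t=\int X_t(x)\,m(dx)$. Consider the supremum of those $n$ for which $n$ independent samples from $\bar X_t$ are distinct with positive probability. By [3, Theorem 6.4], it is stochastically dominated by $N(t)$. So $\bar X_t$ has finite support at all rational $t>0$.

For clopen $C$, (1) shows that $\bar X_t(C)$ is a nonnegative martingale. It is right-continuous, so it stays at zero once it is zero. The support of $\bar X_t$ therefore decreases in $t$, which proves (b).

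**A variance estimate.** We claim that

$$
\operatorname{Var}S(t)\le96\,q(t)^3.\tag{14}
$$

Consider the graph $\Gamma_{[0,t]}$ of the first four free paths. If $\tau_{12}\le t$ and $\tau_{34}\le t$, then either this graph contains both edges $12$ and $34$, or it is connected. The first event has probability $q(t)^2$. There are $16$ spanning trees on four vertices, so it suffices to show that each is present with probability at most $6q(t)^3$.

The edge $ij$ is present exactly when $Z_i(0)-Z_j(0)$ lies in

$$
\mathcal R_{ij}=\{(Z_j(s)-Z_j(0))-(Z_i(s)-Z_i(0)):s\le t\}.
$$

Along a spanning tree, the three initial differences are independent, uniform, and independent of all increments. By Hölder's inequality, the tree is therefore present with probability at most $\mathbb E\,m(\mathcal R_{12})^3$.

Now $\mathbb E\,m(\mathcal R_{12})=q(t)$. Write the third moment as the integral over $(x_1,x_2,x_3)$ of the probability that all three points are hit by time $t$. Split according to the order in which they are hit. The strong Markov property and translation invariance bound the contribution of each of the six orders by $q(t)^3$. This proves (14).

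For large $k$, choose $t_k$ with $q(t_k)=k^{-2}$. By (14), Chebyshev's inequality, Borel–Cantelli and monotonicity, $S(t)/q(t)\to1$ almost surely as $t\downarrow0$. Together with (a) and (13), this gives a finite random $c$ such that

$$
N(t)\le c\,\kappa(t),\qquad S(t)\le c/\kappa(t)\qquad\text{for all }t>0.\tag{15}
$$

For $t$ bounded away from zero, (15) holds because $N$ and $\kappa$ are nonincreasing, $\kappa\ge1$ and $S\le1$.

**Part (d).** Here we follow the approach of Evans [6]. For any probability measure $\nu$ on $\mathbb F$,

$$
\iint f(\rho)\,d\nu\,d\nu=\int_0^\infty(\nu\otimes\nu)(\rho\le t)\,|df(t)|.
$$

The integrand on the right is at least $1/N(t)$ by Cauchy–Schwarz. It equals $S(t)$ when $\nu=\mu$. Now apply (15).

**Part (c).** Write $\underline d$ and $\overline d$ for the lower and upper limits in the statement. Covering $\mathbb F$ by its $N(t)$ balls of radius $t$ gives $\dim_H\mathbb F\le\underline d$ and $\dim_P\mathbb F\le\overline d$.

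If $0<s<\underline d$, then (d) gives positive capacity for $f(r)=r^{-s}$. So $\dim_H\mathbb F\ge s$ by the energy method.

The packing dimension is the infimum, over countable covers, of the supremum of the upper box dimensions of the covering sets [10, Chapter 5]. Any countable cover contains a set of outer $\mu$-measure $w>0$. If this set meets $M(t)$ balls of radius $t$, then $w^2\le M(t)S(t)$ by Cauchy–Schwarz. By (15), its upper box dimension is at least $\overline d$. ∎

**Example (unequal dimensions).** Fix $1<\alpha<2$. Recursively choose increasing positive integers $k_n$ with $k_n^\alpha\ge a_1+\dots+a_{n-1}$, and put $c_n=2^{-n}k_n^{-2}$ and $a_n=e^{1/c_n}$. Then

$$
\psi(k)=|k|^\alpha+\sum_na_n\big(1-e^{-c_nk^2/a_n}\big)
$$

is a symmetric Lévy exponent, whose $n$th summand is comparable to $\min(a_n,c_nk^2)$.

We have $\kappa(t)=O(t^{-1/\alpha})$. Also $\psi(k)\le3k_n^\alpha$ for $|k|\le k_n$, so $\kappa(k_n^{-\alpha})\gtrsim k_n$. Hence $\dim_P\mathbb F=1/\alpha$.

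On the other hand, at $t=a_n^{-2(1-1/\alpha)}$,

$$
\kappa(t)\lesssim\sum_k\frac1{1+tc_nk^2}+\sum_k\frac1{t(a_n+|k|^\alpha)}\lesssim(c_nt)^{-1/2}=t^{-1/2+o(1)}.
$$

Since $\psi(k)=O(k^2)$, we always have $\kappa(t)\gtrsim t^{-1/2}$. Hence $\dim_H\mathbb F=1/2$.

## 7. Proof of Theorem 5

Put $\ell(t)=2\pi\mu(B(1,t))$. By exchangeability and the definition of $\mu$, if $x$ is sampled from $\mu$, then $(2\pi\mu(B(x,t)))_{t>0}$ has the same finite-dimensional distributions as $\ell$.

To study $\ell$, rotate so that particle $1$ starts at $0$. By consistency, we may add finitely many particles at deterministic sites and give them any priority. Lift all coalescing paths to $\mathbb R$, together with their $2\pi$-translates. The lifted paths never cross, and the original starting points are equidistributed. This gives two facts.

1. If $x\le0\le y$ and the lifted paths from $x$ and $y$ have met by time $t$, then $\ell(t)\ge y-x$.
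2. There is an interval of length $\ell(t)$ containing $0$ such that all lifted paths started in its interior have met by time $t$.

**Step 1: $\mathcal H^h\ge\pi\mu$.** Fix $\epsilon\in(0,1)$ and a small $a>0$. Suppose that $\ell(t)>(1+3\epsilon)a$. By fact 2, the lifted paths from $j\epsilon a$ and $j\epsilon a+a$ have then met, for some integer $j$ with $|j|\le3+1/\epsilon$. Their distance is a Brownian motion of variance rate $2$, absorbed at $0$ and $2\pi$. Hence

$$
\mathbb P\big(\ell(t)>(1+3\epsilon)a\big)\le C_\epsilon\,e^{-a^2/(4t)}.
$$

Take $a=2(1+\epsilon)h(t)$ and $t=\theta^n$ with $\theta<1$. These probabilities are summable in $n$. Apply Borel–Cantelli and monotonicity, and let $\theta\uparrow1$ and $\epsilon\downarrow0$. Almost surely,

$$
\limsup_{r\downarrow0}\frac{\mu(B(x,r))}{h(r)}\le\frac1\pi\qquad\text{for }\mu\text{-almost every }x.
$$

A set of diameter $r$ containing $x$ lies in $B(x,r)$. The mass distribution principle therefore gives $\mathcal H^h(A)\ge\pi\mu(A)$ for all Borel $A$. It remains to prove $\mathcal H^h(\mathbb F)\le\pi$.

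**Step 2: small blocks are rare.** For $0<a<\pi$, add particles at $\pm a$. Let $g_1,g_2$ be the two gaps between the lifted paths from $-a,0,a$, and let $\sigma$ be the first time a gap vanishes.

The gaps are bounded continuous martingales, and $d\langle g_1,g_2\rangle_s\le-ds$ before $\sigma$. Optional stopping for $g_1g_2$ gives $\mathbb E\sigma\le a^2$. By fact 1, $\mathbb P(\ell(t)<a)\le\mathbb P(\sigma>t)\le a^2/t$. Consequently,

$$
\mathbb E\,\ell(t)^{-3/2}\le4t^{-3/4}\qquad(t\le1).\tag{16}
$$

**Step 3: large blocks occur at some scale.** Fix $\epsilon\in(0,1)$. Put $\theta=(1-\epsilon)^2/256$, $t_n=\theta^n$ and $a_n=(1-\epsilon)h(t_n)$. We claim that

$$
\mathbb P\big(\ell(t_n)<2a_n\text{ for all }M\le n\le2M\big)=O(M^{-6}).\tag{17}
$$

Add particles at $\pm a_n$ for $M\le n\le2M$. Rank them ahead of the original particles, with smaller $n$ first. Let $b_n^\pm$ be their lifted free paths.

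The events $A_n=\{b_n^+(t_n)\le b_n^-(t_n)\}$ are independent, and the Gaussian tail estimate gives $\mathbb P(A_n)=n^{-(1-\epsilon)^2+o(1)}$. For large $M$, the probability that none occurs is therefore at most $\exp(-M^\epsilon/2)$.

Let $G$ be the event that, whenever $M\le k\le n\le2M$, both paths $b_k^\pm$ stay within distance $a_{n-1}/4$ of their starting points during $[0,t_n]$. The reflection principle and the choice of $\theta$ give

$$
\mathbb P(G^c)\le CM^2\max_{M\le n\le2M}\exp\Big(-\frac{a_{n-1}^2}{32t_n}\Big)=O(M^{-6}).
$$

For large $M$ we have $a_n\le a_{n-1}/4$. So on $G$, during $[0,t_n]$, we have $|b_n^\pm|\le a_{n-1}/2$, while $3a_{n-1}/4\le|b_k^\pm|\le1$ for $M\le k<n$. Thus the $n$th pair meets no earlier pair by time $t_n$. On $G\cap A_n$ its two lifted paths meet by time $t_n$, and fact 1 gives $\ell(t_n)\ge2a_n$. This proves (17).

**Step 4: the cover.** Call a ball of radius $t_n$, with $M\le n\le2M$, *heavy* if its $\mu$-mass is at least $a_n/\pi$. Balls in an ultrametric space are nested or disjoint, so the maximal heavy balls are disjoint. The sum of $h(\text{diameter})$ over them is therefore at most $\pi/(1-\epsilon)$.

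The rest of $\mathbb F$ is a union of balls of radius $t=t_{2M}$, each of positive mass. Their number is the integral of $1/\mu(B(x,t))$ over this remainder with respect to $\mu$. Let $\mathcal B_M$ be the event in (17). By Hölder's inequality, (16) and (17), the expected number is

$$
2\pi\,\mathbb E\big[\ell(t)^{-1};\mathcal B_M\big]\le2\pi\,\mathbb P(\mathcal B_M)^{1/3}\big(\mathbb E\,\ell(t)^{-3/2}\big)^{2/3}\le CM^{-2}t^{-1/2}.
$$

So the expected sum of $h(\text{diameter})$ over these remaining balls is $O(M^{-2}\sqrt{\log M})$. This is summable in $M$, so the sum tends to zero almost surely. Hence $\mathcal H^h(\mathbb F)\le\pi/(1-\epsilon)$. Letting $\epsilon\downarrow0$ and using Step 1 gives $\mathcal H^h=\pi\mu$. ∎
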